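# Simulating Dirac fermions with arbitrary U(N) gauge fields using weak on-site potentials in a honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a honeycomb lattice with one state per site and uniform, real hopping can simulate any number $N$ of Dirac flavours in 2+1 dimensions, coupled to any bounded Lipschitz matrix potential. This includes all such U(N) gauge fields, scalar potentials and mass matrices. The only controls are the on-site energies of the two sublattices, which can be arbitrarily weak and arbitrarily smooth on the scale of the lattice. We give these energies in closed form and prove an operator-norm error bound, which also shows that the only other low-energy sector is the time-reversed copy. The construction extends to a single scalar potential, to time-dependent fields, and to uniformly elliptic first-order systems in the plane, among them Dirac fermions in curved backgrounds.

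## 1. Introduction

A quantum simulator is useful when simple controls give access to a large family of Hamiltonians. For relativistic fermions the honeycomb lattice is a natural starting point, because its two valleys already carry Dirac fields [1]. Alba et al. [2] proposed to couple these fields to external potentials by modulating only the intensity of the lasers in an optical lattice. They obtained Abelian potentials, a mass, and a term that mixes the two valleys. The last requires a modulation with a wavelength of a few lattice constants.

Gopalakrishnan, Ghaemi and Ryu [3] and de Juan [4] later identified a full SU(2) gauge field acting on the valleys. It needs density waves with a three-cell period. Other routes to non-Abelian fields obtain the extra components from internal atomic states [5–7], from additional layers [8], or from links designed for the purpose, as in the recent zero-mode construction of Dai et al. [9]. Smooth potentials on a single layer are known to create extra Dirac cones [10–12], and modulating them produces an Abelian field [13]. Those cones have unequal, anisotropic velocities, so they do not form a multiplet on which a gauge group could act.

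Here we show that smooth on-site potentials suffice for U(N), for every $N$. No hopping is modified, no phase is imprinted, and no internal state is added. To our knowledge this is new already for SU(2). The effective Hamiltonian is established with an error bound, valid in the whole plane and for all states.

The starting point is the striped potential solved by Barbier, Vasilopoulos and Peeters [12]. The two velocities of each extra cone add up to the original Fermi velocity. A suitable superposition of two cones is therefore exactly isotropic, with half that velocity, whichever pair is used. We construct gratings that select $N$ such superpositions and make all other states massive. A weaker set of gratings then writes an arbitrary matrix potential on them. Coupling cones through a matching wavevector is a familiar idea [2–4, 14]. The new ingredients are the complete set of couplings, the exact flavour symmetry of the limit, and the proof that no unwanted states survive.

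Section 2 defines the model and controls its continuum limit. Section 3 describes the cones of the striped potential. Section 4 builds the potentials and states the main result, Theorem 1, which is proved in Section 5. Section 6 contains the extensions, and Section 7 discusses implementation and detection.

## 2. From the tight-binding model to Dirac fields

### 2.1 Honeycomb lattice with two on-site potentials

Let $d$ be the period of the triangular sublattices $A$ and $B$. The bond vectors are $\mathbf d_0=(0,d/\sqrt3)$ and $\mathbf d_\pm=(\pm d/2,-d/(2\sqrt3))$. Our Hamiltonian is

$$
H_{\rm lat}=-J\sum_{\mathbf r\in A}\sum_{\mathbf d}\big(a^\dagger_{\mathbf r}b_{\mathbf r+\mathbf d}+{\rm H.c.}\big)+\sum_{\mathbf r\in A}(V+m)(\mathbf r)\,a^\dagger_{\mathbf r}a_{\mathbf r}+\sum_{\mathbf r\in B}(V-m)(\mathbf r)\,b^\dagger_{\mathbf r}b_{\mathbf r},\tag{1}
$$

with real $V$ and $m$. It is quadratic, so we treat it as a one-particle operator. We set $\hbar=1$ and $J=2/(\sqrt3\,d)$, which makes the Fermi velocity equal to one.

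The hopping amplitude $-J\sum_{\mathbf d}e^{i\mathbf k\cdot\mathbf d}$ vanishes only at $\pm\mathbf K=\pm(4\pi/3d,0)$, modulo the reciprocal lattice. At $\mathbf k=\pm\mathbf K+\mathbf p$ it equals $\pm p_x-ip_y+O(d|\mathbf p|^2)$. The valley $\mathbf K$ is thus described by

$$
H=\boldsymbol\sigma\cdot\mathbf p+U(\mathbf r),\qquad U=V+m\sigma_z,\tag{2}
$$

and the other valley by the complex conjugate operator $\overline H$.

Our target acts on $N$ flavours, in a slow coordinate $\mathbf X$ with momentum $\mathbf P$:

$$
D_W=\tfrac12\boldsymbol\sigma\cdot\mathbf P+W(\mathbf X)=\tfrac12\boldsymbol\sigma\cdot(\mathbf P-\mathbf A)+A_0+\mathcal M\sigma_z .\tag{3}
$$

Here $W$ is any Hermitian $2N\times2N$ matrix field. Equivalently, $A_x,A_y,A_0,\mathcal M$ are arbitrary Hermitian $N\times N$ fields. We assume that $\|W\|_{\rm Lip}$, the supremum of $|W|$ plus its Lipschitz constant, is finite. Unless stated otherwise, the positive constants $C$ and $c$ depend only on $N$ and on a bound for $\|W\|_{\rm Lip}$.

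### 2.2 Accuracy of a simulation

We use a local version of generalized norm resolvent convergence [15]. Let $D$ be self-adjoint with domain the Sobolev space $H^1$.

**Definition.** $H_{\rm lat}$ *simulates* $D$ with accuracy $\delta$ if there are scales $\varepsilon,\eta>0$ and a linear contraction $\mathcal E$, the encoding, such that

$$
\big\|(H_{\rm lat}/\varepsilon-i)^{-1}-\mathcal E(D-i)^{-1}\mathcal E^*\big\|\le\delta,\tag{4a}
$$

$$
\|(1-\mathcal E^*\mathcal E)\xi\|\le\delta\|\xi\|_{H^1},\tag{4b}
$$

$$
\|\Theta(\eta\mathbf r)\mathcal E\xi-\mathcal E\Theta\xi\|\le\delta\|\Theta\|_{\rm Lip}\|\xi\|_{H^1},\tag{4c}
$$

for all $\xi\in H^1$ and all scalar functions $\Theta(\mathbf X)$.

The first condition excludes spurious low-energy states. The second says that no state is lost. The third says that positions are preserved, with $\mathbf X=\eta\mathbf r$.

Write $R=(D-i)^{-1}$ and $R'=(H_{\rm lat}/\varepsilon-i)^{-1}$. Conditions (4a) and (4b) imply that $R'\mathcal E-\mathcal ER$ and $\mathcal E^*R'-R\mathcal E^*$ are $O(\delta)$. Applying these operators to approximate eigenvectors shows that the two spectra agree up to $O(\delta)$ in any bounded window. Differentiating $e^{i\tau H_{\rm lat}/\varepsilon}R'\mathcal ER\,e^{-i\tau D}$ in $\tau$ gives the agreement of the dynamics,

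$$
\big\|(e^{-i\tau H_{\rm lat}/\varepsilon}\mathcal E-\mathcal Ee^{-i\tau D})R^2\big\|\le C(1+|\tau|)\,\delta .\tag{5}
$$

### 2.3 The continuum limit

The passage from (1) to (2) is well understood for wave packets [16, 17]. We need a resolvent version, and we use a band-limited embedding in the spirit of [18].

We will repeatedly *band-limit* a Lipschitz function $\Theta$. Convolution with a suitable Schwartz function replaces it by one with Fourier support in $|\mathbf p|\le\rho$, at a uniform cost $C\,{\rm Lip}(\Theta)/\rho$.

Let $\Pi_d$ project onto $|\mathbf p|\le1/d$, and let $|\mathcal C|$ be the area of a unit cell. For a site $\mathbf r$ on sublattice $s$, define

$$
I_d(\psi_+,\psi_-)(\mathbf r)=|\mathcal C|^{1/2}\sum_\pm e^{\pm i\mathbf K\cdot\mathbf r}(\Pi_d\psi_\pm)_s(\mathbf r).\tag{6}
$$

**Lemma 1.** *One has $I_d^*I_d=\Pi_d$. If $U$ is bounded and Lipschitz and $\varepsilon,d\le1$, then*

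$$
\varepsilon\big\|(H_{\rm lat}-i\varepsilon)^{-1}-I_d(H\oplus\overline H-i\varepsilon)^{-1}I_d^*\big\|\le C\,d\,(1+{\rm Lip}\,U)/\varepsilon,\tag{7}
$$

*where $C$ depends only on $\sup|U|$.*

*Proof.* Distinct zeros of the hopping amplitude are at least $4\pi/3d>3/d$ apart. Poisson summation therefore gives $I_d^*I_d=\Pi_d$. After band-limiting $U$ to $|\mathbf p|\le 1/d$, it also gives $I_d^*UI_d=\Pi_dU\Pi_d+O(d\,{\rm Lip}\,U)$.

Let $\psi=(H_{\rm lat}-i\varepsilon)^{-1}f$ with $\|f\|=1$, and let $\phi=I_d^*\psi$. Both $\psi$ and the hopping term applied to $\psi$ have norm at most $C/\varepsilon$. The modulus of the hopping amplitude is at least $c$ times the distance to its nearest zero. Hence

$$
\||\mathbf p|\phi\|+d^{-1}\|\psi-I_d\phi\|\le C/\varepsilon .
$$

Applying $I_d^*$ to the equation for $\psi$ gives

$$
(H\oplus\overline H-i\varepsilon)\phi=I_d^*f+\mathbf p\cdot\mathbf b+e,\qquad \|\mathbf b\|\le Cd/\varepsilon,\quad\|e\|\le Cd(1+{\rm Lip}\,U)/\varepsilon .
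$$

The term $\mathbf p\cdot\mathbf b$ collects the $O(d|\mathbf p|^2)$ correction to the dispersion and the term $(1-\Pi_d)U\phi$, which is supported at $|\mathbf p|>1/d$. The resolvent of $H\oplus\overline H$ at $i\varepsilon$, and its products with $p_x$ and $p_y$, have norm at most $C/\varepsilon$. This proves (7). ∎

## 3. Multiplying the Dirac cones with a striped potential

### 3.1 Zero modes

Fix $n=4N$ and $u=n+1/\pi$, and consider

$$
H_0=\boldsymbol\sigma\cdot\mathbf p+u\chi(x),\qquad\chi(x)={\rm sgn}\sin x .\tag{8}
$$

The stripe width $\pi$ fixes our unit of length. The positions and velocities of the cones of (8) were found in [12]. We rederive them because we need the wavefunctions.

A zero mode $F(x)e^{iky}$ satisfies $F'=\Omega_kF$, where $\Omega_k=k\sigma_z-iu\chi\sigma_x$. Since $\Omega_k^2=-\lambda^2$ with $\lambda^2=u^2-k^2$, the transfer matrix across one stripe is $\cos\pi\lambda+\Omega_k\sin(\pi\lambda)/\lambda$. Taking half the trace over two stripes, a zero mode with quasimomentum $\kappa$ exists exactly when

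$$
\cos2\pi\kappa=1+2k^2\,\frac{\sin^2\pi\lambda}{\lambda^2}.\tag{9}
$$

The right-hand side is at least one, also for imaginary $\lambda$. The only solutions are therefore $\kappa=0$ and $k=k_a$, where

$$
k_0=0,\qquad k_{\pm j}=\pm\sqrt{u^2-j^2},\qquad j=1,\dots,n.\tag{10}
$$

At each of these $2n+1$ points both solutions are periodic. Write $c_j=\cos jx$ and $s_j=\sin jx$. The solutions are the columns of

$$
F_a=u^{-1}(jc_j+\Omega_{k_a}s_j)\,\sigma_x\quad(j=|a|>0),\qquad F_0=e^{-i\alpha(x)\sigma_x},\tag{11}
$$

where $\alpha=u(|x|-\pi/2)$ on $[-\pi,\pi]$, continued periodically. These functions are Lipschitz. We put $\Psi_a=F_ae^{ik_ay}$.

The numbers $k_1,\dots,k_n$ are linearly independent over the rationals. To see this, consider a nontrivial integer combination $\sum n_jk_j$ as an analytic function of $u$. It is not identically zero, because its derivative diverges at the largest $j$ that occurs. The product of all the combinations $\sum\pm n_jk_j$ is then a nonzero polynomial in $u$ with integer coefficients. It cannot vanish at our transcendental value of $u$.

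### 3.2 Matrix elements and velocities

Let $\langle\cdot\rangle$ denote the spatial mean. To a pattern $U(\mathbf r)$ we associate the matrix $[\![U]\!]$ with $2\times2$ blocks

$$
[\![U]\!]_{ab}=\langle\Psi_a^\dagger U\Psi_b\rangle,\qquad -n\le a,b\le n.\tag{12}
$$

For $j=|a|>0$ and $l=|b|>0$, multiplying the matrices (11) gives

$$
\begin{aligned}
u^2F_a^\dagger F_b={}&jl\,c_jc_l+(u^2+k_ak_b)s_js_l-(lk_a\,s_jc_l+jk_b\,c_js_l)\sigma_z\\
&+iu\chi\,(l\,s_jc_l-j\,c_js_l)\sigma_x-u\chi\,(k_a+k_b)s_js_l\,\sigma_y ,
\end{aligned}\tag{13}
$$

and

$$
\begin{aligned}
u^2F_a^\dagger\sigma_xF_a&=j^2\sigma_x,\\
u^2F_a^\dagger\sigma_yF_a&=[(u^2+k_a^2)s_j^2-j^2c_j^2]\sigma_y+u\chi\,(js_{2j}\sigma_z-2k_as_j^2),\\
u^2F_a^\dagger\sigma_zF_a&=-j^2c_{2j}\sigma_z+js_{2j}(k_a-u\chi\sigma_y).
\end{aligned}\tag{14}
$$

For the central cone, $F_0$ is unitary and commutes with $\sigma_x$. Also,

$$
F_0^\dagger\sigma_yF_0=\sigma_y\cos2\alpha-\sigma_z\sin2\alpha,\qquad F_0^\dagger\sigma_zF_0=\sigma_z\cos2\alpha+\sigma_y\sin2\alpha .
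$$

The product of $\chi$ with any $\pi$-periodic function has zero mean. It follows that $[\![1]\!]=1$, and that $\Lambda(\mathbf p)=[\![\sigma_x]\!]p_x+[\![\sigma_y]\!]p_y$ is block diagonal, with blocks

$$
\Lambda_{\pm j}=v_j\sigma_xp_x+(1-v_j)\sigma_yp_y,\quad v_j=\frac{j^2}{u^2},\qquad\Lambda_0=\sigma_xp_x+\frac{\sin\pi u}{\pi u}\sigma_yp_y .\tag{15}
$$

None of these velocities vanishes.

Finally, $\sigma_y\overline{\Psi_a}\sigma_y=-\Psi_{-a}$ for $a\ne0$. A real scalar pattern therefore obeys the mirror rule

$$
[\![V]\!]_{-a,-b}=\sigma_y\overline{[\![V]\!]_{ab}}\,\sigma_y\qquad(a,b\neq0).\tag{16}
$$

### 3.3 Envelope fields

Choose $\rho>0$ so that $3\rho$ is smaller than $1$ and than every nonzero number $|k_a-k_b+k_{a'}-k_{b'}|$. Let $\Pi$ project onto $|\mathbf p|\le\rho$. We attach a two-component envelope to each cone:

$$
I\phi=\sum_a\Psi_a\,\Pi\phi_a .\tag{17}
$$

**Lemma 2.** *Let $U$ be a finite sum of bounded $2\pi$-periodic functions of $x$, each multiplied by some $e^{i(k_a-k_b)y}$. For any bounded Lipschitz scalar $\Theta$,*

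$$
I^*UI=[\![U]\!]\,\Pi,\qquad I^*U\,\Theta(\varepsilon\mathbf r)I=\Pi\,[\![U]\!]\,\Theta(\varepsilon\mathbf r)\,\Pi+O(\varepsilon\,{\rm Lip}\,\Theta).\tag{18}
$$

*Proof.* Every nonzero wavevector of $\Psi_a^\dagger U\Psi_b$ is longer than $3\rho$. A product of two envelopes has wavevectors of length at most $2\rho$, so only the mean contributes. For the second identity, first band-limit $\Theta(\varepsilon\mathbf r)$ to $|\mathbf p|\le\rho$. ∎

In particular $I^*I=\Pi$. Since $H_0\Psi_a=0$, we also have $H_0I=\sigma_xIp_x+\sigma_yIp_y$, and hence

$$
I^*H_0=p_xI^*\sigma_x+p_yI^*\sigma_y,\qquad I^*H_0I=\Lambda(\mathbf p)\Pi .\tag{19}
$$

**Lemma 3.** *If $\rho$ is small enough, depending only on $N$, then for all $\psi\in H^1$*

$$
\||\mathbf p|I^*\psi\|+\|(1-II^*)\psi\|\le C\|H_0\psi\| .\tag{20}
$$

*Proof.* The Bloch fibres of $H_0$ are $h=\sigma_x(p_x+\kappa)+\sigma_yk+u\chi$, acting on periodic spinors. They have compact resolvent and depend continuously on $(\kappa,k)$. For $|k|\ge u+1$ we have $\|h\psi\|\ge\|\psi\|$. By (9), $h^{-1}$ is therefore uniformly bounded outside the discs of radius $\rho$ around the points $(0,k_a)$. There $I^*$ vanishes, so (20) holds for those fibres.

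Inside disc $a$, write $h=h_a+\boldsymbol\sigma\cdot\mathbf p$, where $\mathbf p$ now denotes the displacement from the centre. Write $\psi=F_a\xi+\psi^\perp$, with $\psi^\perp$ orthogonal to $\ker h_a$. Let $\Delta>0$ be the gap of $h_a$ around its kernel. Then

$$
\Delta\|\psi^\perp\|\le\|h\psi\|+|\mathbf p|\,(|\xi|+\|\psi^\perp\|),\qquad c|\mathbf p||\xi|\le\|h\psi\|+|\mathbf p|\,\|\psi^\perp\| .
$$

The second inequality follows by projecting $h\psi$ onto $\ker h_a$ and using (15). For small $\rho$ the two inequalities together give (20). ∎

We fix such a $\rho$ from now on.

## 4. Building the Dirac Hamiltonian from on-site modulations

### 4.1 Coupling two cones

Take $1\le j\ne l\le n$. The functions $c_jc_l$, $s_jc_l$, $c_js_l$, $s_js_l$ and their products with $\chi$ are mutually orthogonal, and each has mean square $1/4$. We can therefore read off a dual basis from (13). For a complex matrix $Y=Y_0+Y_x\sigma_x+Y_y\sigma_y+Y_z\sigma_z$, set

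$$
w_{jl}[Y](x)=\frac{4u^2Y_0}{jl}c_jc_l-\frac{4iuY_x}{l}\chi s_jc_l-\frac{4uY_y}{k_j+k_l}\chi s_js_l-\frac{4u^2Y_z}{lk_j}s_jc_l .\tag{21}
$$

Then $\langle w_{jl}[Y]F_j^\dagger F_l\rangle=Y$. Define the real scalar grating

$$
G_{jl}[Y](\mathbf r)=2\,{\rm Re}\big(w_{jl}[Y](x)\,e^{i(k_j-k_l)y}\big).\tag{22}
$$

By rational independence, $k_a-k_b=k_j-k_l$ holds only for $(a,b)=(j,l)$ and $(a,b)=(-l,-j)$. The matrix $[\![G_{jl}[Y]]\!]$ thus has the block $Y$ at $(j,l)$, the block $Y^\dagger$ at $(l,j)$, their mirror images (16), and nothing else. In other words, a scalar potential can couple two cones through any $2\times2$ matrix.

### 4.2 Generating mass terms

A pattern that does not depend on $y$ has only diagonal blocks. We use two such patterns:

$$
S_j=-\frac{2u^2}{jk_j}\sin2jx,\qquad C_j=-\frac{2u^2}{j^2}\cos2jx .\tag{23}
$$

By (13), $[\![S_j]\!]$ equals $\pm\sigma_z$ on the cones $\pm j$ and vanishes elsewhere. By (14), $[\![C_j\sigma_z]\!]$ equals $\sigma_z$ on both cones $\pm j$ and vanishes on the other non-central cones.

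For the central cone, direct integration gives

$$
\langle c_{2j}\sin2\alpha\rangle=0,\qquad\langle c_{2j}\cos2\alpha\rangle=\frac{u\sin\pi u}{\pi k_j^2}.
$$

There $[\![C_j\sigma_z]\!]$ equals $-2u^3\sin(\pi u)\,\sigma_z/(\pi j^2k_j^2)$.

### 4.3 Identical flavours

For each $f=1,\dots,N$ we pair cone $f$ with cone $3N+f$. Because $4N<u<4N+1$, we have $v_f<\frac12<v_{3N+f}$. With $e_a$ the unit vector of cone $a$, put

$$
t_f=\sqrt{\theta_f}\,e_f+\sqrt{1-\theta_f}\,e_{3N+f},\qquad\theta_f=\frac{v_{3N+f}-1/2}{v_{3N+f}-v_f}\in(0,1).\tag{24}
$$

Let $T$ be the isometry with columns $t_f$, acting trivially on the spinor index. The weights make the mean velocity along $x$ equal to $1/2$. By (15), the mean velocity along $y$ is then $1/2$ as well. Since the $t_f$ have disjoint supports,

$$
T^\dagger\Lambda(\mathbf p)T=\tfrac12\,\boldsymbol\sigma\cdot\mathbf p\otimes1_N .\tag{25}
$$

Next we give a mass to everything orthogonal to these flavours. Let $q=1-\sum_ft_ft_f^{\mathsf T}$, a real projector on the cones $1,\dots,n$, and define

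$$
U_{\rm mix}=\sum_{j<l}G_{jl}[q_{jl}\sigma_z]+\sum_jq_{jj}S_j,\tag{26}
$$

$$
U_{\rm gap}=\tfrac12\sum_j(S_j-C_j\sigma_z).\tag{27}
$$

The first pattern produces $q\sigma_z$ on the positive cones and $-q\sigma_z$ on the negative ones. The second leaves the positive cones untouched, adds $-\sigma_z$ to the negative ones, and gives the central cone a mass $\gamma$. Ordering the cones as positive, central, negative, we obtain

$$
[\![U_{\rm mix}+U_{\rm gap}]\!]=g\,\sigma_z,\qquad g=q\oplus\gamma\oplus(-1-q),\qquad\gamma=\frac{u^3\sin\pi u}{\pi}\sum_{j=1}^n\frac1{j^2k_j^2}\ne0 .\tag{28}
$$

The kernel of $g$ is exactly the range of $T$.

### 4.4 Non-Abelian potentials

Split $W$ into $2\times2$ flavour blocks $W_{ff'}$ and set

$$
U_W(\mathbf r,\mathbf X)=\sum_{f,f'=1}^N\frac{G_{f,\,3N+f'}[W_{ff'}(\mathbf X)](\mathbf r)}{2\sqrt{\theta_f(1-\theta_{f'})}} .\tag{29}
$$

Let $\mathsf W(\mathbf X)=[\![U_W(\cdot,\mathbf X)]\!]$. The $(f,f')$ block of $T^\dagger\mathsf WT$ is $\frac12W_{ff'}+\frac12(W_{f'f})^\dagger$. Since $W$ is Hermitian,

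$$
T^\dagger\mathsf WT=W .\tag{30}
$$

Each flavour occupies two cones, so even the flavour-diagonal fields are produced by couplings between different cones.

### 4.5 The complete Hamiltonian

The full on-site pattern is

$$
V+m\sigma_z=u\chi(x)+\mu\,(U_{\rm mix}+U_{\rm gap})+\varepsilon\,U_W(\mathbf r,\varepsilon\mathbf r),\qquad\mu=\varepsilon^{2/3}.\tag{31}
$$

On the lattice we replace each jump of $\chi$ in (31) by a linear ramp of width $\ell=d^{1/2}$. The sublattice imbalance is the fixed profile $m=\mu u^2\sum_{j\le n}j^{-2}\cos2jx$. All information about $W$ is carried by $V$.

| On-site pattern | Strength | Effect |
|---|---|---|
| $u\chi$ | $1$ | Creates $8N+1$ anisotropic cones per valley |
| $U_{\rm mix}$ | $\varepsilon^{2/3}$ | Selects $N$ identical isotropic flavours |
| $U_{\rm gap}$ | $\varepsilon^{2/3}$ | Gaps the central and negative cones |
| $U_W$ | $\varepsilon$ | Produces $\mathbf A$, $A_0$ and $\mathcal M$ |

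**Theorem 1.** *Let $N\ge1$, and let $W$ be a bounded Lipschitz field of Hermitian $2N\times2N$ matrices. For $0<\varepsilon\le1$ and $d\le\varepsilon^{8/3}$, the lattice (1) with the potentials (31) simulates $D_W\oplus\overline{D_W}$ with accuracy $C\varepsilon^{1/3}$, at energy scale $\varepsilon$ and with $\eta=\varepsilon$. The encoding does not depend on $W$. The on-site energies are at most $Cd\,J$ in modulus, and they change by at most $Cd^{3/2}J$ between adjacent cells.*

The two summands occupy opposite valleys. The conjugate copy reflects the fact that (1) is real, so that every state has a time-reversed partner of the same energy.

## 5. Error of the effective Hamiltonian

### 5.1 The massive states

Let $Q=1-TT^\dagger$. We must check that the masses (28) do not create new zero modes at momenta of order $\mu$.

**Lemma 4.** *For all $\mathbf p\in\mathbb R^2$, all $\mu\ge0$ and all vectors $\xi$,*

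$$
|\mathbf p||\xi|+\mu|Q\xi|\le C\,|(\Lambda(\mathbf p)+\mu g\sigma_z)\xi| .\tag{32}
$$

*Proof.* Put $z=(\Lambda+\mu g\sigma_z)\xi$. Since $g$ is invertible on the range of $Q$,

$$
\mu|Q\xi|\le C(|z|+|\mathbf p||\xi|).
$$

It therefore suffices to show $|\mathbf p||\xi|\le C|z|$ for $\mathbf p\neq0$.

Applying $T^\dagger$ to $z$ and using (25) gives $|\mathbf p||\xi|\le C(|z|+|\mathbf p||Q\xi|)$. If $\mu\ge L|\mathbf p|$, the first inequality bounds $|\mathbf p||Q\xi|$ by $(C/L)(|z|+|\mathbf p||\xi|)$. This term can be absorbed when $L$ is a large constant.

If $\mu\le L|\mathbf p|$, homogeneity and compactness reduce the claim to the invertibility of $\Lambda+\mu g\sigma_z$. Each of the three blocks of $g$ is semidefinite and is preserved by $\Lambda$, so we may work in one block. Suppose $z=0$. As $\sigma_z\Lambda$ is anti-Hermitian,

$$
0={\rm Re}\,(\sigma_z\xi)^\dagger z=\mu\,\xi^\dagger g\xi .
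$$

Hence $\mu g\xi=0$. Then $\Lambda\xi=0$, and so $\xi=0$. ∎

### 5.2 Reduction to the light flavours

Let $H$ be the operator (2) with the potential (31), keeping the steps sharp. Let $D_\varepsilon=\frac12\boldsymbol\sigma\cdot\mathbf p+\varepsilon W(\varepsilon\mathbf r)$, which is $\varepsilon D_W$ written in the coordinate $\mathbf r$. We prove

$$
\varepsilon\big\|(H-i\varepsilon)^{-1}-IT(D_\varepsilon-i\varepsilon)^{-1}T^\dagger I^*\big\|\le C\varepsilon^{1/3}.\tag{33}
$$

Take $\|f\|=1$, and put $\psi=(H-i\varepsilon)^{-1}f$, $\phi=I^*\psi$ and $\psi^\perp=\psi-I\phi$.

*Step 1: states away from the cones.* We have $\|\psi\|\le1/\varepsilon$ and $\|H-H_0\|\le C\mu$. Thus $\|H_0\psi\|\le C\mu/\varepsilon$, and Lemma 3 gives

$$
\|\psi^\perp\|\le C\mu/\varepsilon .\tag{34}
$$

*Step 2: the envelope equation.* Apply $I^*$ to $(H-i\varepsilon)\psi=f$. The pattern $U_W$ is a finite sum of fixed gratings times slow scalar amplitudes, so Lemma 2 applies to it. With (19) and (28) we find

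$$
\big(\Lambda(\mathbf p)+\mu g\sigma_z+\varepsilon\Pi\,\mathsf W(\varepsilon\mathbf r)-i\varepsilon\big)\phi=I^*f+\mathbf p\cdot\mathbf b+e .\tag{35}
$$

Here $\mathbf b=-I^*\boldsymbol\sigma\psi^\perp$, so $\|\mathbf b\|\le C\mu/\varepsilon$. The remainder $e$ consists of $-I^*(H-H_0)\psi^\perp$ and the error in (18). It satisfies

$$
\|e\|\le C(\mu^2/\varepsilon+\varepsilon)\le C\varepsilon^{1/3}.
$$

*Step 3: the massive components.* By (35), $(\Lambda+\mu g\sigma_z)\phi$ is the sum of $\mathbf p\cdot\mathbf b$ and a function of norm at most $C$. Apply Lemma 4 to the Fourier transform at each $\mathbf p$, and divide by $|\mathbf p|+\mu$. This gives

$$
\|Q\phi\|\le C(1/\mu+\mu/\varepsilon)\le C/\mu .\tag{36}
$$

*Step 4: the light components.* Let $\zeta=T^\dagger\phi$, so that $\phi=T\zeta+Q\phi$. Apply $T^\dagger$ to (35), and use $T^\dagger g=0$ together with (25) and (30). The result is

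$$
(D_\varepsilon-i\varepsilon)\zeta=T^\dagger I^*f+\mathbf p\cdot\mathbf b'+e',
$$

where

$$
\mathbf p\cdot\mathbf b'=T^\dagger\mathbf p\cdot\mathbf b-T^\dagger\Lambda Q\phi+\varepsilon(1-\Pi)W\zeta,\qquad e'=T^\dagger e-\varepsilon\Pi T^\dagger\mathsf WQ\phi .
$$

The term $\varepsilon(1-\Pi)W\zeta$ has norm at most $C$ and is supported at $|\mathbf p|>\rho$. It therefore contributes at most $C$ to $\|\mathbf b'\|$. With (36) we get $\|\mathbf b'\|\le C/\mu$ and $\|e'\|\le C\varepsilon^{1/3}$.

The resolvent $(D_\varepsilon-i\varepsilon)^{-1}$ has norm at most $1/\varepsilon$. Its products with $p_x$ and $p_y$ have norm at most $C$, because $D_\varepsilon-\frac12\boldsymbol\sigma\cdot\mathbf p=O(\varepsilon)$. Hence

$$
\|\zeta-(D_\varepsilon-i\varepsilon)^{-1}T^\dagger I^*f\|\le C\varepsilon^{-2/3}.
$$

Since $\psi=IT\zeta+IQ\phi+\psi^\perp$, this bound together with (34) and (36) proves (33). Taking the adjoint and the complex conjugate gives the same estimate for $\overline H$.

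### 5.3 Return to the lattice

The ramps change $U$ by a bounded amount on a union $\mathcal S$ of strips of width $\ell$. The one-dimensional Sobolev inequality gives $\|1_{\mathcal S}\psi\|^2\le C\ell\|\psi\|_{H^1}^2$. The resolvents at $\pm i\varepsilon$ map $L^2$ to $H^1$ with norm at most $C/\varepsilon$. By the resolvent identity, the ramps change $\varepsilon(H-i\varepsilon)^{-1}$ by at most $C\ell/\varepsilon$.

The smoothed potential is bounded by $C$ and has Lipschitz constant at most $C/\ell$. Since $J=2/(\sqrt3d)$, this proves the last sentence of Theorem 1.

Let $\mathcal E$ be the unitary dilation $\mathbf X=\varepsilon\mathbf r$, followed by $I_d(IT\oplus\overline{IT})$. Lemma 1 and (33) give (4a) with

$$
\delta=C\Big(\varepsilon^{1/3}+\frac\ell\varepsilon+\frac d{\ell\varepsilon}\Big)\le C\varepsilon^{1/3}.
$$

For (4b), note that the cutoff $\Pi$ becomes $|\mathbf P|\le\rho/\varepsilon$ after the dilation, so it costs $C\varepsilon\|\xi\|_{H^1}$. The map $I$ is bounded from $L^2$ to $H^1$, so $\Pi_d$ costs $Cd\|\xi\|$.

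For (4c), the function $\Theta$ commutes with $T$ and with the $\Psi_a$. Its commutator with the cutoff is

$$
[\Theta,\Pi]\xi=(1-\Pi)\Theta\xi-\Theta(1-\Pi)\xi,
$$

whose norm is at most $C\varepsilon\|\Theta\|_{\rm Lip}\|\xi\|_{H^1}$. Finally, $\Theta$ commutes exactly with $I_d$ once both $\Theta$ and the wavefunction are band-limited to $|\mathbf p|\le1/(2d)$. That step costs $Cd\|\Theta\|_{\rm Lip}\|\xi\|$. This completes the proof of Theorem 1. ∎

## 6. Extending the construction

### 6.1 A single scalar potential

Suppose that the sublattices cannot be addressed separately, as for graphene under a gate. We then omit $U_{\rm gap}$, so that $m=0$.

**Theorem 2.** *Under the assumptions of Theorem 1, the lattice with $U_{\rm gap}$ omitted simulates $\widetilde D\oplus\overline{\widetilde D}$ with accuracy $C\varepsilon^{1/3}$, where*

$$
\widetilde D=D_W\oplus\Lambda_0(\mathbf P)\oplus D_{\sigma_y\overline W\sigma_y}.
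$$

*Proof.* Now $g=q\oplus0\oplus(-q)$. Enlarge $T$ by the central cone and by the mirror images of the $t_f$, so that its range is again $\ker g$. The blocks of $g$ remain semidefinite, and $|T^\dagger\Lambda T\xi|\ge c|\mathbf p||\xi|$ still holds. By (16),

$$
T^\dagger\mathsf WT=W\oplus0\oplus\sigma_y\overline W\sigma_y .
$$

Section 5 uses no other properties of $g$ and $T$, so it applies with $\widetilde D$ in place of $D_W$. ∎

Each valley thus carries the fundamental representation of U(N), its conjugate, and one free cone. The odd number of cones agrees with the known protection of a single Dirac fermion against scalar potentials [19].

### 6.2 Time-dependent fields

Let $W(\mathbf X,\tau)$ be bounded and Lipschitz in both arguments, and insert $W(\varepsilon\mathbf r,\varepsilon t)$ in (31). Denote the lattice propagator by $\mathcal U_{\rm lat}$ and that of $D_W\oplus\overline{D_W}$ by $\mathcal U$. Then, for every $\xi\in L^2$ and every $\tau$,

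$$
\|\mathcal U_{\rm lat}(\tau/\varepsilon)\,\mathcal E\xi-\mathcal E\,\mathcal U(\tau)\xi\|\to0\qquad(\varepsilon\to0,\ d\le\varepsilon^{8/3}).
$$

To prove this, freeze $W$ on each of $M$ equal time intervals. Since (29) is linear in $W$ over the reals, Duhamel's formula shows that both propagators change by at most $C\tau^2/M$, uniformly in $\varepsilon$. On each interval the frozen evolutions agree as $\varepsilon\to0$, by (5) and density, and the encoding is the same on all intervals. Letting first $\varepsilon\to0$ and then $M\to\infty$ proves the claim.

### 6.3 Curved backgrounds and general first-order systems

Effective metrics are usually sought by deforming the hoppings [2, 20]. Here they follow from Theorem 1, because a large matrix potential can select a subspace that varies with position, as in adiabatic schemes for gauge fields [6]. Consider

$$
D=D_1+W,\qquad D_1=\tfrac12\sum_{j=x,y}(\Gamma_jP_j+P_j\Gamma_j).\tag{37}
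$$

The $\Gamma_j(\mathbf X)$ are Hermitian $\nu\times\nu$ matrices, bounded together with two derivatives, and $W$ is Hermitian, bounded and Lipschitz. We assume uniform ellipticity,

$$
|(\Gamma_xp_x+\Gamma_yp_y)\xi|\ge c|\mathbf p||\xi| ,
$$

so that $D$ is self-adjoint on $H^1$. This class contains U(N) Dirac fermions in a stationary spacetime with bounded smooth coefficients and uniformly timelike time direction. The spin connection then enters through the symmetrization and through $W$.

**Theorem 3.** *For every such $D$ and every $\delta>0$, the lattice (1) simulates $D\oplus\overline D$ with accuracy $\delta$, for suitable on-site energies of modulus at most $\delta J$.*

*Proof.* Constants now depend on $D$. After a dilation of $\mathbf X$ we may assume $\Gamma_x^2+\Gamma_y^2\le1/8$.

*Step 1: adding a massive mirror copy.* We use a standard splitting of Hermitian pencils [21]. Let $B=\Gamma_x^{-1}\Gamma_y$. By ellipticity, $(\lambda-B)^{-1}$ is uniformly bounded for real $\lambda$. Let $\Sigma(\mathbf X)$ be the spectral projector of $B$ for the upper half-plane minus the one for the lower half-plane. The contour-integral formula shows that $\Sigma$ is bounded and Lipschitz, and $\Sigma^2=1$.

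We have $B^\dagger=\Gamma_xB\Gamma_x^{-1}$, and complex conjugation exchanges the two half-planes. Therefore $\Sigma^\dagger=-\Gamma_x\Sigma\Gamma_x^{-1}$. Since $\Sigma$ commutes with $B$,

$$
\Sigma^\dagger\Gamma_j+\Gamma_j\Sigma=0\qquad(j=x,y).
$$

Consequently $\Sigma^\dagger D_1+D_1\Sigma$ is a bounded operator.

Put $D_2=-D_1+M_1(\Sigma+\Sigma^\dagger)$ with $M_1>0$, and let $\psi=(D_2-i)^{-1}f$. Taking the real part of the scalar product of $f$ with $\Sigma\psi$ gives

$$
M_1(\|\psi\|^2+\|\Sigma\psi\|^2)\le C\|\psi\|\|f\| .
$$

Hence $\|(D_2-i)^{-1}\|\le C/M_1$. The resolvent of $D'=D\oplus D_2$ is thus within $C/M_1$ of $(D-i)^{-1}\oplus0$. After a constant rotation, $D'$ equals $\sigma_x\otimes D_1$ plus a bounded Lipschitz potential.

*Step 2: embedding in flat space.* Let $z=(P_x+iP_y)/2$ and

$$
\Lambda'=\begin{pmatrix}0&Z^\dagger\\Z&0\end{pmatrix},\qquad Z={\rm diag}(z,z^\dagger,z)\otimes1_\nu .
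$$

Conjugating the second copy by $\sigma_x$ turns $\Lambda'$ into $\frac12\boldsymbol\sigma\cdot\mathbf P$ with $3\nu$ flavours. Put $\beta=\sqrt2(\Gamma_x-i\Gamma_y)$. Define the Lipschitz isometry $T'={\rm diag}(t_\uparrow,t_\downarrow)$ by

$$
t_\uparrow^\dagger=\tfrac1{\sqrt2}(1,\,1,\,0),\qquad t_\downarrow^\dagger=\big(\beta,\ \beta^\dagger,\ (1-4\Gamma_x^2-4\Gamma_y^2)^{1/2}\big).
$$

Then $t_\downarrow^\dagger Zt_\uparrow=\Gamma_xP_x+\Gamma_yP_y$. It follows that $D'=T'^\dagger\Lambda'T'+W'$ for some bounded Lipschitz Hermitian $W'$.

The projector $Q'=1-T'T'^\dagger$ commutes with $\sigma_z$. Consider

$$
L=\Lambda'+M_2\,\sigma_zQ'+T'W'T'^\dagger,
$$

and let $\psi=(L-i)^{-1}f$ with $\|f\|=1$. The operator $\sigma_z\Lambda'$ is antisymmetric. Taking the real part of the scalar product of $f$ with $\sigma_z\psi$ therefore gives $M_2\|Q'\psi\|^2\le1+\|W'\|$. Moreover,

$$
(D'-i)T'^\dagger\psi=T'^\dagger f-T'^\dagger\Lambda'Q'\psi .
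$$

The operator $(D'-i)^{-1}T'^\dagger\Lambda'$ is bounded, since $D'$ has domain $H^1$. We conclude that

$$
\|(L-i)^{-1}-T'(D'-i)^{-1}T'^\dagger\|\le C(M_1)\,M_2^{-1/2}.
$$

*Step 3: choosing the parameters.* Up to a constant unitary, $L$ has the form (3) with $N=3\nu$. Choose $M_1$ large, then $M_2$ large, and then apply Theorem 1 to $L$ with $\varepsilon$ small. Compose its encoding with $T'$ and with the inclusion of the first summand of $D'$. This gives (4a). Conditions (4b) and (4c) persist because these two maps are isometric, bounded on $H^1$, and commute with scalar functions. ∎

## 7. Implementation and detection

In the setup of [2], the two sublattices are held by separately adjustable light shifts. The functions $V\pm m$ are then weak intensity patterns superposed on the two trapping potentials, and the Raman beams stay uniform. The patterns vary over many lattice sites, so they do not require single-site addressing. Theorem 2 needs only one pattern, common to both sublattices.

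The flavours can be told apart in momentum space. In valley $\mathbf K$, flavour $f$ has its $y$-momentum concentrated at $k_f$ and $k_{3N+f}$, with weights $\theta_f$ and $1-\theta_f$. A gauge field that rotates one flavour into another transfers population between such pairs of lines, which time-of-flight imaging can in principle resolve. Condition (4c) ensures that coarse-grained images of the cloud give the density of the simulated field.

The price is a separation of scales. For accuracy $\delta$, Theorem 1 takes $\varepsilon\sim\delta^3$ and $d\sim\delta^8$, so the simulated energies are of order $\delta^{11}J$. These sufficient conditions are polynomial in the accuracy, but far too demanding for a direct experiment. We have not optimized them or tracked the dependence of the constants on $N$. All statements concern the ideal tight-binding model (1).

## 8. Conclusions

The proposal of [2] obtains potentials for the two valleys of a honeycomb lattice from intensity modulations. We have shown that the number of valleys places no limit on the gauge group. Weak, smooth on-site energies produce any number of identical flavours, together with all $4N^2$ components of a matrix potential. The potentials are explicit, the error is controlled in operator norm, and the same lattice reaches every uniformly elliptic first-order system of the form (37).

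The simulated fields are bounded classical backgrounds, and the fermions do not interact. It remains open whether interactions can be added without spoiling the flavour symmetry, and how far the separation of scales can be reduced.
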